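\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\inte}{\operatorname{int}}

\title{Smooth Julia Sets of Non-Conformal Degree Two Maps\\ by Contraction of Jets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Fix a real number $\alpha>1/2$, and define maps of the plane by
$$f_c(re^{i\theta})=r^{2\alpha}e^{2i\theta}+c .$$
The choice $\alpha=1$ gives $z^2+c$, whose Julia set is a fractal curve for small $c\ne0$. Bielefeld, Sutherland, Tangerman and Veerman \cite{BSTV} found that when $\alpha>1$ the Julia set stays smooth. They derive this from a structural stability theorem. The map $f_0$ preserves both the concentric circles and the radial lines, and one of these two foliations survives perturbation with $C^k$ leaves: the circles if $\alpha>1$, the lines if $\alpha<1$. Our purpose is to give a short, self-contained proof of that theorem and its corollary.

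For the main step, the $C^k$ compactness of a sequence of foliations, \cite{BSTV} appeals to the methods of Hirsch, Pugh and Shub \cite{HPS}. These methods and their successors construct an invariant graph in a function space and then control its higher derivatives. They do so by induction on Grassmann bundles \cite{HPS,BB}, by estimates on the differentiated graph transform \cite{Dy,KMW}, or by cones of higher order \cite{CZ}.

Here all of this is replaced by one observation in finite dimensions. In logarithmic coordinates, the inverse of $f_0$ acts on the jets of curves by a diagonal matrix. In the range of $k$ allowed by the theorem, its entries are less than one. Hence for small $c$ the inverse of $f_c$ is still a contraction on a box of jets, and this controls every derivative of every leaf at once. No fixed point theorem in a function space is needed, and no derivative has to be estimated separately.

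Letting a map act on jets is an old idea. It underlies the Grassmannian argument just mentioned, and Della Sala \cite{DS} uses prolongation to prove smoothness of invariant submanifolds. The nearest precedent we know is due to Berger, Crovisier and Pujals \cite{BCP}, who treat jets with respect to a parameter as points of the limit set of a contracting system. The contribution here is to reduce the theorem of \cite{BSTV} to such a contraction.

The proof is in section 2. It also makes precise the hypothesis, left informal in \cite{BSTV}, that the initial foliation be close to the standard one. Along the leaves, a bound on the slope is enough. In the radial case one also needs a condition across the leaves, which holds for foliations $C^1$-close to the radial one and which we show to be necessary. Section 3 gives examples.

\section{Definitions and Preliminary Facts}

Throughout, $\alpha>1/2$ and $\alpha\neq1$. We fix an annulus $A=\{e^{\rho_-}\le|z|\le e^{\rho_+}\}$ with $\rho_-<0<\rho_+$, and let $A_0$ be the closure of $A-f_c^{-1}(A)$. The \emph{Julia set} $J$ consists of the points near which the iterates of $f_c$ fail to be equicontinuous in the spherical metric.

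Write $z=e^w$ and $w=\rho+i\theta$. Then $A$ lifts to a strip $S$ of width $W=\rho_+-\rho_-$, bounded by the lines $\ell_\pm=\{\rho=\rho_\pm\}$. For $|c|<e^{\rho_-}$, define on $S$
$$g(w)=L\bigl(w+\Log(1-ce^{-w})\bigr),\qquad L(\rho+i\theta)=\frac{\rho}{2\alpha}+\frac{i\theta}{2}.$$
The solutions of $f_c(e^\zeta)=e^w$ are the points $\zeta=g(w+2\pi il)=g(w)+\pi il$, $l\in\mathbb Z$. Thus pulling back by $f_c$ amounts to applying the single map $g$.

To treat both cases together, let $m=\ln(2\alpha)/\ln2$ and set
$$
\begin{array}{lllll}
(x,y)=(\theta,\rho),& a=1/2,& b=1/(2\alpha),&\mu=m&\text{if }\alpha>1,\\
(x,y)=(\rho,\theta),& a=1/(2\alpha),& b=1/2,&\mu=1/m&\text{if }\alpha<1.
\end{array}
$$
In either case
$$L(x,y)=(ax,by),\qquad 0<b=a^\mu<a<1 .$$
All distances are measured in the maximum norm.

The difference $g-L$ is periodic in $\theta$ and tends to zero in $C^1$ with $c$. So for small $c$, the map $g$ is a contracting diffeomorphism of $S$ onto a closed strip in $\inte S$, whose edges $g(\ell_\pm)$ are close to $L(\ell_\pm)$. Put
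$$S_0=S-g(\inte S),\qquad S_j=g^j(S_0),\qquad K=\bigcap_{j\ge0}g^j(S).$$
Then $S_0$ is the lift of $A_0$, and $g(K)=K$. The closed sets $S_j$ form a locally finite cover of $S-K$. Only consecutive ones meet, and $S_j\cap S_{j+1}=g^{j+1}(\partial S)$.

\begin{proposition}\label{julia}
For small $c$, the Julia set is $\exp K$.
\end{proposition}

\begin{proof}
Choose $r_0<e^{\rho_-}$ so that $f_0$ is $\frac12$-Lipschitz on $|z|\le r_0$. Let $\eta>0$ be the minimum of $|r^{2\alpha}-r|$ on $[r_0,e^{\rho_-}]\cup[e^{\rho_+},\infty)$, and take $|c|<\eta/2$. Then $f_c$ increases $|z|$ by at least $\eta/2$ when $|z|\ge e^{\rho_+}$, decreases it by at least $\eta/2$ when $r_0\le|z|\le e^{\rho_-}$, and contracts the disk $|z|\le r_0$ into itself. The iterates therefore converge uniformly on each component of the complement of $A$. Hence $J$ lies in the set of points that never leave $A$, which is $\exp K$.

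Conversely, since $g$ contracts, each point of $K$ is a limit of points of the curves $g^j(\ell_+)$. These correspond to orbits that tend to $\infty$, so equicontinuity fails on $\exp K$.
\end{proof}

A foliation of an annulus is \emph{circular} if its leaves are Jordan curves, the boundary curves among them. It is \emph{transverse} if its leaves are arcs that join the two boundary curves and meet each once. We consider circular foliations when $\alpha>1$ and transverse ones when $\alpha<1$, and identify them with their lifts to the strip. A foliation of $A$ is \emph{invariant} if $g$ maps each leaf into a leaf.

\begin{definition}
Let $k=n+\beta$, with $n\ge1$ an integer and $0\le\beta<1$. A foliation has \emph{slope at most one} if its leaves are $C^1$ graphs $y=u(x)$ with $|u'|\le1$. It is $C^k$ if the functions $u$ are $C^n$, the derivatives $u',\dots,u^{(n)}$ are continuous functions of the point $(x,u(x))$, and, when $\beta>0$, the functions $u^{(n)}$ are $\beta$-H\"older with a common constant. A transverse $C^k$ foliation of $S_0$ is \emph{compatible} if, together with its image under $g$, it forms a $C^k$ foliation of $S_0\cup S_1$.
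\end{definition}

For integer $k$ this says, as in \cite{BSTV}, that the leaves are $C^k$ and that nearby leaves are $C^k$-close.

A transverse foliation of $A_0$ has a \emph{return map} on each boundary circle of $A$: follow a leaf to its other end and apply $f_c$. Its lift $\varphi=\varphi_\pm$ is the homeomorphism of $\R$ such that the leaf starting at $\rho_\pm+it$ ends at $g(\rho_\pm+i\varphi(t))$. We call $\varphi$ \emph{expansive} if the sequence $\varphi^j(s)-\varphi^j(t)$ is unbounded whenever $s\ne t$. For $c=0$ the radial foliation has $\varphi(t)=2t$. So if $c$ is small and a foliation has charts $C^1$-close to the radial ones, then $\varphi'\ge3/2$ and both return maps are expansive.

\section{Invariant Foliations and Smooth Julia Sets}

The following two statements are the structural stability theorem of \cite[\S3]{BSTV} and its corollary.

\begin{theorem}\label{main}
For every real $k$ with $1\le k<\mu$ there is $\delta=\delta(\alpha,A,k)>0$ such that the following hold for $|c|<\delta$.
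\begin{itemize}
\item If $\alpha>1$, every circular $C^k$ foliation of $A_0$ of slope at most one pulls back and extends to an invariant circular $C^k$ foliation of $A$.
\item If $\alpha<1$, a compatible transverse $C^k$ foliation of $A_0$ of slope at most one pulls back and extends to an invariant transverse $C^k$ foliation of $A$ if and only if its return maps are expansive. In particular it does so if it is $C^1$-close to the radial foliation.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
Let $|c|<\delta$. If $\alpha>1$, the Julia set is a $C^k$ curve. If $\alpha<1$, it meets each leaf of the extended foliation exactly once.
\end{corollary}

The plan is to show that $g$ contracts jets, and to deduce that the jets of the pulled-back leaves extend continuously across $K$. It then remains to fill in the leaves.

\subsection*{The action on jets}

Let $B=S\times[-1,1]^n$, with points $P=(x,y,v)$, where $v=(v_1,\dots,v_n)$. Given $h\in(0,1]$, the \emph{jet} of a graph $y=u(x)$ at $x$ is
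$$\bigl(x,\ u(x),\ u'(x),\ hu''(x),\ \dots,\ h^{n-1}u^{(n)}(x)\bigr).$$
The scale $h$ serves only to make $\delta$ independent of the initial foliation.

\begin{lemma}\label{jets}
There are $\delta>0$ and $q<1$ such that, for $|c|<\delta$ and every $h\in(0,1]$, there is a map $G:B\to B$ covering $g$ with these properties.
\begin{enumerate}
\item[(i)] If the jets of a $C^n$ graph over an interval lie in $B$, then its image under $g$ is a $C^n$ graph, and $G$ carries the jets of the first to those of the second. A graph over all of $\R$ goes to a graph over all of $\R$.
\item[(ii)] $G$ and $g$ are $q$-Lipschitz.
\item[(iii)] Let $H\ge1$. If $P,P'\in B$ satisfy $|y-y'|\le|x-x'|$ and
\begin{equation}\label{holder}
|v-v'|\le H|x-x'|^\beta,
\end{equation}
then $G(P),G(P')$ also satisfy \eqref{holder}.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $g=(X,Y)$. Along a graph, $dX/dx$ equals $N=X_x+v_1X_y$, and $h\,d/dx$ acts on functions of $(x,y,v_1,\dots,v_{n-1})$ as
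$$D=h\,\partial_x+hv_1\,\partial_y+v_2\,\partial_{v_1}+\dots+v_n\,\partial_{v_{n-1}}.$$
By the chain rule, as long as $N>0$ the image is a graph with jet $G=(X,Y,V_1,\dots,V_n)$, where
$$V_1=\frac{Y_x+v_1Y_y}{N},\qquad V_{j+1}=\frac{DV_j}{N}.$$
When $c=0$ we have $N=a$, and $G$ is the linear map
$$G_0=\operatorname{diag}\Bigl(a,\ b,\ \frac ba,\ \frac b{a^2},\ \dots,\ \frac b{a^n}\Bigr).$$

Put $\kappa=b/a^n$. The assumption $k<\mu$ says exactly that $\kappa<a^\beta$. Fix $\varepsilon\in(0,b)$ with
$$a+\varepsilon<1,\qquad \kappa+\varepsilon<(a-\varepsilon)^\beta .$$
The difference $E=G-G_0$ is a smooth function of $(c,h,P)$ for $c$ near $0$, $h\in[0,1]$ and $P\in B$. It is periodic in $\theta$ and vanishes at $c=0$. By compactness, and since $B$ is convex, there is $\delta>0$ such that
$$|E|\le\varepsilon/2,\qquad \operatorname{Lip}(E)\le\varepsilon$$
for $|c|<\delta$ and all $h$. We also take $\delta$ small enough for section 1 to apply.

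Now $N\ge a-\varepsilon>0$ and $|V_j|\le\kappa+\varepsilon<1$. This gives $G(B)\subset B$ and (i). Property (ii) holds with $q=\max(a,\kappa)+\varepsilon$. For (iii), let $\xi=|x-x'|$. Then $|X-X'|\ge(a-\varepsilon)\xi$, while
$$|E(P)-E(P')|\le\varepsilon\min\bigl(1,\max(\xi,H\xi^\beta)\bigr)\le\varepsilon H\xi^\beta .$$
Hence $|V-V'|\le(\kappa+\varepsilon)H\xi^\beta\le H|X-X'|^\beta$.
\end{proof}

From now on $|c|<\delta$, and we are given a $C^k$ foliation of $A_0$ of slope at most one, circular if $\alpha>1$, transverse and compatible if $\alpha<1$. Since $A_0$ is compact, we can choose $h$ so that all jets of its leaves lie in $B$. For $p\in S_0$, let $\sigma(p)$ be the jet at $p$ of the leaf through $p$.

\begin{lemma}\label{section}
The map $\sigma$ extends to a continuous section $\sigma:S\to B$ with $\sigma\circ g=G\circ\sigma$. On $S_j$ it gives the jets of the images of the initial leaves under $g^j$.
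\end{lemma}

\begin{proof}
The relation $\sigma\circ g=G\circ\sigma$ already holds on $\partial S$: in the circular case because $\ell_\pm$ and $g(\ell_\pm)$ are leaves, and in the transverse case by compatibility. So $\sigma(g^jp)=G^j\sigma(p)$, for $p\in S_0$, defines a continuous section over $S-K$. By Lemma \ref{jets}(i), it gives the jets of the pulled-back leaves.

For $p\in K$, the compact sets $G^j\bigl(\{g^{-j}p\}\times[-1,1]^n\bigr)$ are nested and have diameter at most $2q^j$. Let $\sigma(p)$ be their common point. Then $\sigma\circ g=G\circ\sigma$ on all of $S$.

Finally, fix $p\in K$ and $j$. The open set $g^j(\inte S)$ contains $g^{j+1}(S)$, and so contains $p$. For $p'$ near $p$, the points $g^{-j}p$ and $g^{-j}p'$ are therefore defined and within distance $2$. Thus
$$|\sigma(p)-\sigma(p')|\le q^j\,|\sigma(g^{-j}p)-\sigma(g^{-j}p')|\le2q^j ,$$
and $\sigma$ is continuous at $p$.
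\end{proof}

\subsection*{Filling in the leaves}

We now prove Theorem \ref{main} and Corollary \ref{cor}. In each case we first partition $S$ into $C^n$ graphs whose jets are given by $\sigma$.

\medskip\noindent\textsc{Case $\alpha>1$.}
The pulled-back leaves are periodic graphs over $\R$, and they partition $S-K$. Let $g^j(\ell_+)$ be the graph of $u_j$. Every point of $g^j(S)$ is within $Wq^j$ of this graph, whose slope is at most one. So
$$|y-u_j(x)|\le2Wq^j\qquad\text{for all }(x,y)\in g^j(S).$$
It follows that the $u_j$ converge uniformly to a function $u$, and that $K$ is the graph of $u$. The jet of $u_j$ at $x$ is $\sigma(x,u_j(x))$, so by Lemma \ref{section} the first $n$ derivatives converge uniformly too. Thus $u$ is $C^n$, with jets given by $\sigma$. We add $K$ as the last leaf.

\medskip\noindent\textsc{Case $\alpha<1$.}
We use the familiar argument for the landing of rays and for conjugacies of expanding maps (compare \cite{DH,Sh}). Fix one side of $S$, with return map $\varphi$. Write $e(t)=\rho_\pm+it$, and let $\Lambda_t$ be the initial leaf starting at $e(t)$. By compatibility, the \emph{ray}
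$$R_t=\Lambda_t\cup g(\Lambda_{\varphi(t)})\cup g^2(\Lambda_{\varphi^2(t)})\cup\cdots$$
is a $C^n$ arc of slope at most one, and hence a graph. Since $\varphi$ is a bijection, the rays from the two sides partition $S-K$. The piece $g^j(\Lambda_{\varphi^j(t)})$ has diameter at most $Wq^j$. So $R_t$ lands at the point
$$\pi(t)=\lim_{j\to\infty}g^j\bigl(e(\varphi^j(t))\bigr)\in K,$$
and the limit is uniform in $t$. The map $\pi$ is therefore continuous, and it satisfies
$$\pi=g\circ\pi\circ\varphi,\qquad|\pi(t)-e(t)|\le W .$$

The set $\pi(\R)$ is closed, is equal to its image under $g$, and comes within $2W$ of every point of $S$. It thus comes within $2Wq^j$ of every point of $g^j(S)$, and so $\pi(\R)=K$.

If $\pi(s)=\pi(t)$, then $\pi(\varphi^j(s))=\pi(\varphi^j(t))$ because $g$ is injective, and so $|\varphi^j(s)-\varphi^j(t)|\le2W$ for all $j$. Conversely, if these differences are bounded by some $C$, then $|\pi(s)-\pi(t)|\le q^j(C+2W)$ for all $j$, so $\pi(s)=\pi(t)$. Hence $\pi$ is injective exactly when $\varphi$ is expansive. Distinct rays from one side cannot share a landing point in a transverse foliation, so expansiveness is necessary.

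Suppose now that both return maps are expansive. Each $p\in K$ is then the landing point of exactly one ray from each side. These two rays and $p$ form the graph of a continuous function on $[\rho_-,\rho_+]$. Away from $p$ this function is $C^n$, and its jets tend to $\sigma(p)$ from both sides. By the mean value theorem it is $C^n$ at $p$ as well, with jet $\sigma(p)$. We take these graphs as the leaves. Each meets $K$ exactly once.

\medskip\noindent\textsc{Both cases.}
We have partitioned $S$ into $C^n$ graphs of slope at most one over a common interval. By construction, the partition is preserved by translation by $2\pi i$, the map $g$ sends leaves into leaves, and a leaf that meets $g(S)$ meets it in the image of a leaf.

Label the leaves $u_t$ by their values $t$ at a fixed $x$. Disjoint graphs are ordered, so each map $t\mapsto u_t(x)$ is an increasing bijection between intervals, and hence continuous. Together with the bound on the slope, this makes $(x,t)\mapsto(x,u_t(x))$ a homeomorphism. The partition is therefore an invariant foliation, and it is $C^n$ because $\sigma$ is continuous. This proves the theorem for integer $k$.

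For $\beta>0$, we must find $H$ such that $\sigma(p),\sigma(p')$ satisfy \eqref{holder} whenever $p$ and $p'$ are distinct points of one leaf. Suppose first that $p\in S_0$. In the circular case both points are on an initial leaf, and the hypothesis supplies $H$. In the transverse case, let $d>0$ be the distance from $S_0$ to $g^2(S)$. If $|x-x'|<d$, the arc from $p$ to $p'$ lies in $S_0\cup S_1$, and compatibility supplies $H$. Otherwise any $H\ge2d^{-\beta}$ will do. Fix one $H\ge1$ that works for all these pairs.

Any other pair not contained in $K$ is the image of such a pair under some $g^j$: take the largest $j$ for which $g^j(S)$ contains both points. By Lemma \ref{jets}(iii) it satisfies \eqref{holder} with the same $H$. In the circular case, the inequality passes from the leaves $g^j(\ell_+)$ to their limit $K$. This completes the proof of the theorem.

The corollary now follows from Proposition \ref{julia}. For $\alpha>1$ we need at least one initial foliation, and linear interpolation between the graphs $\ell_\pm$ and $g(\ell_\pm)$ provides it. \qed

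\section{Remarks on the Hypotheses}

The bound one on the slope is a normalization. Rescaling $y$ does not change $L$, so any fixed bound will do, with $\delta$ depending on it. This covers the cone fields used in \cite{BSTV}. No smallness is required of the higher derivatives of the initial leaves. On the other hand, Lemma \ref{jets} uses $n+1$ derivatives of $g$, which the general theory of \cite{HPS} does not always need. This costs nothing here, since $g$ is real analytic.

\medskip
For the two examples below, let $\alpha<1$. Choose a smooth function $\chi(\rho)$ with values in $[0,1]$, equal to $0$ near $\rho_\pm$ and to $1$ near $[a\rho_-,a\rho_+]$.

First, transverse foliations satisfying the hypotheses exist for all small $c$. Take the level curves in $S_0$ of
$$\Theta(w)=\theta+\tfrac12\,\chi(\rho)\Arg\bigl(1+c\,e^{-2\alpha\rho-2i\theta}\bigr).$$
Their slope is $O(|c|)$. Near $\partial S$ we have both $\Theta=\theta$ and $\Theta\circ g=\theta/2$. So the foliation is compatible, and its return maps are $\varphi_\pm(t)=2t$.

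Second, it is not enough that each leaf be close to a radial segment. Let $c=0$, and let $\psi$ be a smooth $2\pi$-periodic function with $\psi'\ge-1/2$ and $\psi(t)=-t/2$ near $0$. Multiplying $-t/2$ by a narrow bump function gives such a $\psi$ with $\sup|\psi|$ as small as we please. The curves
$$\theta=t+\chi(\rho)\,\psi(t)$$
form a smooth foliation of $S_0$. It is radial near $\partial S_0$, and hence compatible, and its leaves are as $C^k$-close to radial segments as we please. But $\varphi_\pm(t)=2(t+\psi(t))$ is the identity near $0$. A whole interval of rays therefore lands at $z=1$, and the pulled-back foliation does not extend to $A$. Closeness to the radial foliation in \cite{BSTV} must thus be understood to include closeness across the leaves, and Theorem \ref{main} says exactly how much is needed.

\begin{thebibliography}{BSTV}

\bibitem[BB]{BB} P. Berger and A. Bounemoura: A geometrical proof of the persistence of normally hyperbolic submanifolds. \emph{Dynamical Systems} \textbf{28} (2013), 567--581.

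\bibitem[BCP]{BCP} P. Berger, S. Crovisier and E. Pujals: Iterated functions systems, blenders and parablenders. arXiv:1603.01241.

\bibitem[BSTV]{BSTV} B. Bielefeld, S. Sutherland, F. Tangerman and J. J. P. Veerman: Dynamics of certain nonconformal degree-two maps of the plane. \emph{Experiment. Math.} \textbf{2} (1993), 281--300; arXiv:math/9201293.

\bibitem[CZ]{CZ} M. J. Capi\'nski and P. Zgliczy\'nski: Geometric proof for normally hyperbolic invariant manifolds. arXiv:1503.03323.

\bibitem[DS]{DS} G. Della Sala: Prolongation of diffeomorphisms and smoothness of invariant submanifolds. \emph{Riv. Mat. Univ. Parma} \textbf{11} (2020), 99--122.

\bibitem[DH]{DH} A. Douady and J. Hubbard: \emph{\'Etude dynamique des polyn\^omes complexes I, II}. Publications Math\'ematiques d'Orsay, 1984--85.

\bibitem[Dy]{Dy} S. Dyatlov: Notes on hyperbolic dynamics. arXiv:1805.11660.

\bibitem[HPS]{HPS} M. Hirsch, C. Pugh and M. Shub: \emph{Invariant Manifolds}. Lecture Notes in Mathematics 583, Springer-Verlag, 1977.

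\bibitem[KMW]{KMW} D. Kong, J. E. Massetti and L. Wang: Quantitative persistence and regularity of invariant graphs for dissipative twist maps. arXiv:2610.35068.

\bibitem[Sh]{Sh} M. Shub: Endomorphisms of compact differentiable manifolds. \emph{Amer. J. Math.} \textbf{91} (1969), 175--199.

\end{thebibliography}
\end{document}
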